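# Shifted Adaptive Subspace Methods for High-Dimensional Optimization: Optimal Recovery Rates and Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the minimizer of a ridge-regularized smooth convex problem can be recovered from one adaptive sketch of the data matrix. Lacotte and Pilanci bounded the error of their first-order estimator in terms of the squares of the trailing singular values. We modify that estimator without adding a pass over the data: we subtract a data-driven multiple of the identity from the sketched regularizer, and we append one gradient to the sketch. The squares are then replaced by fourth powers, and the error becomes quadratic in the resulting spectral residual once that residual is small. We prove a matching lower bound for all randomized algorithms with the same access to the data, even if the sketch depends on the loss. For every spectral profile, this gives the minimax error in the ill-conditioned regime, up to constants and an arbitrarily small relative change of the sketch size.

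## I. Introduction

Fitting a linear or kernel model in high dimension often leads to the program

$$x^*:=\operatorname*{argmin}_{x\in\mathbb R^d}\Big\{F(x):=f(Ax)+\frac\lambda2\|x\|^2\Big\},\tag{1}$$

where $A\in\mathbb R^{n\times d}$ and $f$ is convex with a $\mu$-Lipschitz gradient. Lacotte and Pilanci [1], following [2], [3], restrict (1) to the range of an adaptive sketch $S=A^\top G$, with $G\in\mathbb R^{n\times m}$ random. They study the zero- and first-order estimators

$$\widehat x^{(0)}:=\operatorname*{argmin}_{x\in\operatorname{range}(S)}F(x),\qquad \widehat x^{(1)}:=-\lambda^{-1}A^\top\nabla f(A\widehat x^{(0)}).$$

Computing $\widehat x^{(1)}$ takes three passes over the data: the block products $A^\top G$ and $AS$, and one product of $A^\top$ with a vector.

Their main result [1, Theorems 1 and 2] bounds the error by a restricted singular value of the part of $A$ that the sketch misses. For Gaussian $G$ with $m=2k$, and provided that $\lambda\gtrsim\mu R_k(A)^2$, it gives with probability $1-6e^{-k}$

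$$\frac{\|\widehat x^{(1)}-x^*\|}{\|x^*\|}\lesssim\sqrt{\frac\mu\lambda}\,R_k(A)\cdot\min\Big\{1,\frac{\|\widehat x^{(0)}-x^*\|}{\|x^*\|}\Big\},\qquad R_k(A):=\sigma_{k+1}+\Big(\frac1k\sum_{j>k}\sigma_j^2\Big)^{1/2}.\tag{2}$$

The recovery lower bounds of [1] concern oblivious sketches, so they leave open whether (2) is the best use of these passes. *We show that it is not, and we find the optimal rate.*

Other work on such subspaces studies excess risk for convex losses [5], preconditioning with many passes [6], and the sharp error of the underlying low-rank approximation [4], [7]. The power method [4] and the iterative method of [1] improve on (2), but they need more passes. We are not aware of an earlier improvement of the rate in (2) with the same products.

Our upper bound uses a known phenomenon: a heavy spectral tail acts on a random projection as an implicit ridge penalty [8]. In regression, Kobak, Lomond and Sanchez [9] and Tsigler and Bartlett [10] showed that a negative ridge can offset this penalty; see also [11]. Our head–tail splitting and the bias estimate (14) follow the approach of [10]. Adding a gradient to the search space is a classical device of Krylov and subspace methods. What we add is a shift that is computed from the sketch and works for every spectrum, a recovery analysis for general losses, and a proof of optimality.

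Our lower bound combines the conditioning argument used in matrix-vector query complexity [12], [13] with a random-coding construction modeled on soft covering [14].

### A. Notations and assumptions

We write $\|\cdot\|$ for the Euclidean and operator norms. The projector onto the range of $S$ is $P_S$, and $P_S^\perp:=I-P_S$. The nonzero singular values of $A$ are $\sigma_1\ge\dots\ge\sigma_\rho$, and $\sigma_j:=0$ for $j>\rho$. We set

$$\theta:=\mu/\lambda,\qquad\kappa:=\theta\sigma_1^2,\qquad z^*:=\nabla f(Ax^*),$$

so that $x^*=-A^\top z^*/\lambda$. If $x^*=0$, bounds on relative errors are read after multiplying by $\|x^*\|$.

An oversampling parameter $\eta\in(0,1]$ is fixed throughout. The letters $c,C$ denote positive constants that depend only on $\eta$ and may change from line to line.

### B. Randomized sketches and spectral residuals

The matrix $G$ has independent $\mathcal N(0,1)$ entries. Besides $R_k(A)$, we use

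$$T_k:=R_k(AA^\top)^{1/2}=\bigg(\sigma_{k+1}^2+\Big(\frac1k\sum_{j>k}\sigma_j^4\Big)^{1/2}\bigg)^{1/2},\qquad\phi_j:=\min\Big\{\sigma_j,\frac{T_k^2}{\sigma_j}\Big\},\qquad\Phi_k:=\max_{j\le\rho}\phi_j.$$

These satisfy

$$\sigma_{k+1}\le\Phi_k\le T_k\le\sqrt{\sigma_{k+1}R_k}\le R_k.$$

Their normalized versions are $\varepsilon_k:=\sqrt\theta\,T_k$ and $\varepsilon_k':=\sqrt\theta\,\Phi_k$.

## II. An overview of our contributions

### A. Low-dimensional estimator

**Algorithm 1** (shifted adaptive sketching). The inputs are integers $k<m$ and a vector $z_0\in\mathbb R^n$, by default $z_0=\nabla f(0)$.

1. Compute $A^\top[z_0,G]$ and $AA^\top[z_0,G]$.
2. Let $a:=A^\top z_0/\|A^\top z_0\|$, with $a:=0$ if $A^\top z_0=0$. Let $S_0:=(I-aa^\top)A^\top G$.
3. Compute
$$\beta:=\Big(\sum_{j>k}\sigma_j(AS_0)^2\Big)^{1/2},\qquad\tau:=\max\{0,\lambda_{\min}(S_0^\top S_0)-\beta\},\qquad\Gamma:=S_0^\top S_0-\tau I.\tag{3}$$
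4. With $Q_0:=S_0(\Gamma^\dagger)^{1/2}$ and $Q:=[a,Q_0]$, return
$$\widehat x:=-\lambda^{-1}A^\top\nabla f(AQ\widehat u),\qquad\text{where}\quad\widehat u:=\operatorname*{argmin}_u\Big\{f(AQu)+\frac\lambda2\|u\|^2\Big\}.\tag{4}$$

The matrices $AS_0$ and $AQ$ are obtained from step 1. Thus the algorithm makes the same three passes as $\widehat x^{(1)}$, with one more column. It needs neither $\mu$ nor the spectrum of $A$. If $z_0=0$ and $\tau=0$, then $\widehat x=\widehat x^{(1)}$.

The reason for the shift is that the trailing singular values add nearly a multiple of the identity to $S_0^\top S_0$, which over-regularizes the sketched program. Step 3 removes this multiple and keeps a margin $\beta$ that covers its fluctuations.

### B. Main contribution

**Theorem 1** (Recovery error of the shifted estimator). *Let $(1+\eta)k\le m\le2k$ and $z_0=\nabla f(0)$. For every $A$, every convex $\mu$-smooth $f$ and every $\lambda>0$, with probability at least $1-Ce^{-ck}$,*

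$$\frac{\|\widehat x-x^*\|}{\|x^*\|}\le C(1+\varepsilon_k)\cdot\varepsilon_k\cdot\min\Big\{1,\ \frac{\|\widehat x^{(0)}-x^*\|}{\|x^*\|},\ \sqrt\kappa\,\varepsilon_k\Big\}.\tag{5}$$

*The factor $1+\varepsilon_k$ may be replaced by $\sqrt\kappa$.*

Under the hypothesis of (2), the factor $1+\varepsilon_k$ is bounded. Up to constants, (5) therefore improves (2) in three ways:

- the residual $R_k$ is replaced by the smaller $T_k$;
- the minimum has a third term, which makes the error quadratic in $T_k$;
- there is no condition on $\lambda$.

The rate is optimal. By Corollary 1 below, when $\lambda\le\mu\sigma_3^2$, the minimax relative error over matrices whose singular values are at most $(\sigma_j)$ is of order

$$\mathcal E_k:=\min\{1,\ \varepsilon_k,\ \sqrt\kappa\,\varepsilon_k^2\},$$

with $k$ within a factor of about $1+\eta$ of the sketch size.

### C. Comparison to existing work

No sharper analysis of $\widehat x^{(1)}$ could give Theorem 1, because Proposition 1 shows that its worst-case error is at least of order $\min\{1,\sqrt\theta R_k\}$. Table I evaluates both rates.

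**Table I.** Worst-case relative errors, capped at $1$, for $\lambda/\mu=\sigma_K^2$ and $3\le K\le m\le\rho/8$, with $m$ large. Constants depend on $p$. In the last row $K$ is fixed and $m\to\infty$.

| Spectral profile | Lower bound for $\widehat x^{(1)}$ | Algorithm 1 (minimax) |
|---|---|---|
| $j^{-p}$, $p>1/2$ | $(K/m)^p$ | $\min\{(K/m)^p,(K^3/m^2)^p\}$ |
| $j^{-p}$, $1/4<p<1/2$ | $K^p\rho^{1/2-p}m^{-1/2}$ | $\min\{(K/m)^p,(K^3/m^2)^p\}$ |
| $e^{-pj}$, $p>0$ | $e^{-(1+o(1))pm}$ | $e^{-(2+o(1))pm}$ |

The minimax error tends to zero uniformly in the rank if and only if $\sum_j\sigma_j^4<\infty$. The estimator $\widehat x^{(1)}$ requires $\sum_j\sigma_j^2<\infty$, the threshold known from random sections of ellipsoids [15].

### D. Statement of additional contributions

Theorem 2 gives a further gain when the spectrum has a gap around $T_k$, as in signal-plus-noise models. Theorem 3 is our lower bound. Together with Theorem 1, they also give the minimax error when each singular value is prescribed within a factor of two.

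## III. Smooth, convex optimization with a shifted regularizer

### A. A deterministic bound

The following lemma adapts the argument of [1, Theorem 1] to matrices $QQ^\top$ that need not be projectors.

**Lemma 1.** *Let $Q$ be any matrix with $d$ rows, define $\widehat x$ by (4), and put $e:=A(I-QQ^\top)x^*$. Suppose that $\|A^\top\Delta\|\le L\|Q^\top A^\top\Delta\|+Z\|\Delta\|$ for all $\Delta\in\mathbb R^n$. Then*

$$\|\widehat x-x^*\|\le\min\Big\{\frac L2\sqrt\theta+\theta Z,\ \theta\sigma_1\Big\}\,\|e\|.$$

*Proof.* Let $y:=\nabla f(AQ\widehat u)$ and $\Delta:=y-z^*$. Optimality gives $\widehat u=-Q^\top A^\top y/\lambda$, so

$$AQ\widehat u-Ax^*=-\lambda^{-1}AQQ^\top A^\top\Delta-e.$$

Co-coercivity of $\nabla f$ [16, Theorem 2.1.5] gives $\|\Delta\|^2/\mu\le\langle\Delta,AQ\widehat u-Ax^*\rangle$. Hence

$$\frac1\mu\|\Delta\|^2+\frac1\lambda\|Q^\top A^\top\Delta\|^2\le\|\Delta\|\,\|e\|.$$

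It follows that $\|\Delta\|\le\mu\|e\|$ and $\|Q^\top A^\top\Delta\|^2\le\lambda\mu\|e\|^2/4$. Both bounds now follow from $\widehat x-x^*=-A^\top\Delta/\lambda$. ∎

### B. Recovery error with Gaussian embeddings

**Lemma 2** (Shifted sketch). *Fix $A$ and a vector $x=A^\top z$, and let $(1+\eta)k\le m\le2k$. Put $S=A^\top G$, define $\beta,\tau,\Gamma$ by (3) with $S$ in place of $S_0$, and let $Q=S(\Gamma^\dagger)^{1/2}$. With probability at least $1-Ce^{-ck}$,*

$$\|A^\top\Delta\|\le C\|Q^\top A^\top\Delta\|+C\Phi_k\|\Delta\|\quad\text{for all }\Delta,\tag{6}$$

$$\|A(I-QQ^\top)x\|\le C\min\{\Phi_k\|x\|,\ T_k\|P_S^\perp x\|,\ T_k^2\|z\|\}.\tag{7}$$

The proof is in Appendix A.

*Proof of Theorem 1.* Let $\Pi:=I-aa^\top$ and $A_0:=A\Pi$. These do not depend on $G$. We have $S_0=A_0^\top G$, $AS_0=A_0S_0$ and $\Phi_k(A_0)\le T_k(A_0)\le T_k(A)$. Since $A_0^\top z_0=0$,

$$\Pi x^*=A_0^\top z\quad\text{with}\quad z:=(z_0-z^*)/\lambda,\qquad\|z\|\le\theta\|Ax^*\|\le\theta\sigma_1\|x^*\|.$$

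Apply Lemma 2 to $A_0$ and $\Pi x^*$. We have $\|A^\top\Delta\|\le|a^\top A^\top\Delta|+\|A_0^\top\Delta\|$ and $Q_0^\top A_0^\top=Q_0^\top A^\top$. So (6) gives the hypothesis of Lemma 1 with $L=C$ and $Z=CT_k$.

The vector $e$ of Lemma 1 equals $A_0(I-Q_0Q_0^\top)\Pi x^*$. Moreover,

$$\|P_{S_0}^\perp\Pi x^*\|=\min_\alpha\|\Pi(x^*-A^\top G\alpha)\|\le\min\{\|x^*\|,\|\widehat x^{(0)}-x^*\|\}.$$

Thus (7) yields

$$\|e\|\le CT_k\min\{\|x^*\|,\ \|\widehat x^{(0)}-x^*\|,\ \theta\sigma_1T_k\|x^*\|\}.$$

Since $\theta\sigma_1T_k=\sqrt\kappa\,\varepsilon_k$, Lemma 1 gives both claims. ∎

**Theorem 2** (Spectra with a gap). *In the setting of Theorem 1, but with $z_0=0$, we have $\|\widehat x-x^*\|\le C(1+\varepsilon_k')\varepsilon_k'\|x^*\|$ with probability at least $1-Ce^{-ck}$.*

*Proof.* Apply Lemma 2 to $A$ and $x^*$. Then apply Lemma 1 with $Z=C\Phi_k$ and the first bound in (7). ∎

## IV. Information theoretic lower bounds and optimality

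In this section $\sigma_1\ge\dots\ge\sigma_\rho>0$ is a prescribed profile with $\rho\ge3$, extended by zeros. The quantities $\kappa,R_k,T_k,\phi_j$ are computed from it. We consider two classes of matrices, of arbitrary dimensions:

$$\mathcal A_\le:=\{A:\sigma_j(A)\le\sigma_j\ \ \forall j\},\qquad\mathcal A_\asymp:=\{A:\sigma_j/2\le\sigma_j(A)\le\sigma_j\ \ \forall j\}.$$

Proposition 1 and Theorem 3 are proved in Appendix B.

### A. Limited performance of the unshifted estimator

**Proposition 1.** *Let $\lambda\le\mu\sigma_2^2$ and $k\ge(1+\eta)m+2$. There are $A\in\mathcal A_\le$ and a convex $\mu$-smooth quadratic $f$ such that, with probability at least $1/4$,*

$$\frac{\|\widehat x^{(1)}-x^*\|}{\|x^*\|}\ge c\min\{1,\sqrt\theta R_k\}.$$

### B. A lower bound for all algorithms

An *$(m,q)$-algorithm* is a measurable, possibly randomized procedure that knows $f$, $\lambda$ and the profile. It works in three stages.

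1. It chooses any $\widetilde S\in\mathbb R^{n\times m}$ and observes $A^\top\widetilde S$ and $AA^\top\widetilde S$.
2. It observes $A^\top y_i$ for $q$ adaptively chosen vectors $y_i$.
3. It outputs any $\widehat x\in\mathbb R^d$.

Its computation is unrestricted. Both $\widehat x^{(0)}$ and $\widehat x^{(1)}$ are of this form, and Algorithm 1 is an $(m+1,1)$-algorithm.

**Theorem 3** (Lower bound on the recovery error). *Let $\lambda>0$, $q\ge0$, $k\ge(1+\eta)m+2$ and $3\le j\le\rho$. For every sufficiently large $n$, there is a convex $\mu$-smooth $f:\mathbb R^n\to\mathbb R$ with the following property. For every $(m,q)$-algorithm there is an $n\times\rho$ matrix $A\in\mathcal A_\asymp$ on which, with probability at least $1/4$,*

$$\frac{\|\widehat x-x^*\|}{\|x^*\|}\ge c\min\{1,\sqrt\theta\sigma_2\}\cdot\min\{1,\ \sqrt\theta\phi_j,\ \kappa\sqrt\theta\phi_j,\ \kappa\sqrt\theta\phi_1\}.\tag{8}$$

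Since $\kappa\sqrt\theta\phi_1=\min\{\kappa^{3/2},\sqrt\kappa\,\varepsilon_k^2\}$, for $\lambda\le\mu\sigma_2^2$ the right-hand side is

$$c\min\{1,\ \sqrt\theta\phi_j,\ \sqrt\kappa\,\varepsilon_k^2\}.\tag{9}$$

Fix $q\ge1$. Let $\mathfrak M_m(\mathcal A)$ be the infimum of all $t$ such that some $(m,q)$-algorithm has relative error at most $t$ with probability at least $4/5$, for each $A\in\mathcal A$ and each convex $\mu$-smooth $f$. Put $\mathcal E_k':=\min\{1,\varepsilon_k',\sqrt\kappa\,\varepsilon_k^2\}$.

**Corollary 1** (Minimax recovery error). *Let $\lambda\le\mu\sigma_3^2$ and $m\ge C$. Set $k_-:=\lfloor(m-1)/(1+\eta)\rfloor$ and $k_+:=\lceil(1+\eta)m\rceil+2$. Then*

$$c\,\mathcal E_{k_+}\le\mathfrak M_m(\mathcal A_\le)\le C\,\mathcal E_{k_-},\qquad c\,\mathcal E'_{k_+}\le\mathfrak M_m(\mathcal A_\asymp)\le C\,\mathcal E'_{k_-}.$$

*Proof.* For the upper bounds, take $k=k_-$ and use $\lceil(1+\eta)k\rceil\le m-1$ Gaussian columns. The output $0$ has relative error $1$. If $\mathcal E_k<1$, then $\varepsilon_k<1$ because $\kappa\ge1$, and Theorem 1 gives error $C\mathcal E_k$ on $\mathcal A_\le\supset\mathcal A_\asymp$. On $\mathcal A_\asymp$ we have $\Phi_k(A)\le2\Phi_k$, so if $\varepsilon_k'<1$, Theorem 2 gives error $C\varepsilon_k'$. Choose the best of these three procedures for the given profile.

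For the lower bounds, take $k=k_+$ and assume $T_k>0$. If $\sigma_3\le T_k$, then $\sqrt\theta\phi_3\ge1$, and (9) with $j=3$ proves both claims.

If $\sigma_3>T_k$, then $\phi_1\le\phi_2\le\phi_3$. So $\Phi_k=\phi_j$ for some $j\ge3$, which settles $\mathcal A_\asymp$. For $\mathcal A_\le$, let $j\in[3,k]$ be the last index with $\sigma_j>T_k$, and lower $\sigma_j$ to $T_k$. This leaves $\sigma_1,\sigma_2,T_k$ unchanged and makes $\phi_j=T_k$. Apply (9) to the new profile. ∎

Larger values of $\lambda$ are covered when $T_{k_-}<\sigma_3$. The same choice of $j$ in (8) and the last sentence of Theorem 1 then give, for every $\lambda>0$,

$$c\min\{1,\sqrt\theta\sigma_2\}\,\mathcal E_{k_+}\le\mathfrak M_m(\mathcal A_\le)\le C\min\{1,\sqrt\theta\sigma_1\}\,\mathcal E_{k_-}.$$

## V. Conclusion

The accuracy available from one adaptive sketch is governed by the spectral residual of $AA^\top$. A shift of the regularizer and one gradient column attain it. No other choice of sketch, and no fixed number of further products with $A^\top$, improves the worst-case rate.

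Some limitations remain. We analyze the shift only for Gaussian embeddings, and we do not exploit the tangent cone used in [1]. Our high-probability event depends on $f$, whereas the event behind (2) does not. The instances in Theorem 3 use large $n$ and a non-separable loss, so special classes of losses may admit better rates.

## Appendix A. Analysis of shifted sketches

### A. Technical preliminaries

We use two standard facts.

First, a $J\times m$ standard Gaussian matrix with $J\ge m$ has all its singular values in $[\sqrt J-\sqrt m-t,\sqrt J+\sqrt m+t]$ with probability at least $1-2e^{-t^2/2}$ [17, Theorem II.13].

Second, let $a_i\ge0$ and let $\xi_i$ be independent standard normal variables. By [18, Lemma 1], with probability at least $1-2e^{-u}$,

$$\Big|\sum_ia_i(\xi_i^2-1)\Big|\le2\|a\|\sqrt u+2\|a\|_\infty u,\qquad\text{and hence}\qquad\sum_ia_i\xi_i^2\le2\sum_ia_i+3\|a\|_\infty u.\tag{10}$$

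Apply (10) with $u=4m$ on a $1/4$-net of the unit sphere of $\mathbb R^m$, of size at most $9^m$. For a diagonal $D\succeq0$, this gives with probability at least $1-2e^{-m}$

$$\|G^\top DG-\operatorname{tr}(D)I\|\le8\sqrt m\|D\|_F+16m\|D\|.\tag{11}$$

Below, $g_1,g_2,\dots$ are independent $\mathcal N(0,I_m)$ vectors, the first of which form the rows of $G$. We put $M_J:=\sum_{i\le J}g_ig_i^\top$.

**Lemma 3.** *With probability at least $1-\min\{0.01,Ce^{-cm}\}$, we have $M_J\succeq cJI$ for all $J\ge(1+\eta)m$. On this event, for every integer $\ell\ge(1+\eta)m$ and every finitely supported sequence $a_1\ge a_2\ge\dots\ge0$,*

$$\sum_ia_ig_ig_i^\top\succeq c\Big(\ell a_\ell+\sum_{i>\ell}a_i\Big)I.$$

*Proof.* By the singular value bound, the first claim fails for a given $J$ with probability at most $2e^{-cJ}$. The sum over $J$ is at most $Ce^{-cm}$, and the terms beyond some $J_1(\eta)$ sum to at most $0.005$. For the finitely many pairs $m<J\le J_1$, we have $M_J\succ0$ almost surely. Decreasing the constant therefore brings the total below $0.01$.

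The second claim follows from $\sum_ia_ig_ig_i^\top=\sum_J(a_J-a_{J+1})M_J$ by keeping the terms $J\ge\ell$. ∎

### B. Proof of Lemma 2

We may assume that $k$ exceeds a constant depending on $\eta$, since otherwise the probability bound is vacuous. If $\rho\le k$, then $\tau=0$ and $\operatorname{range}(S)=\operatorname{range}(A^\top)$ almost surely, so both claims are trivial.

Let $\rho>k$. By the singular value decomposition and rotational invariance, we may take $A=\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_\rho)$ and $G\in\mathbb R^{\rho\times m}$. We may also assume $x\ne0$. Put

$$s_j:=\sigma_j^2,\qquad\gamma:=\Big(\frac1k\sum_{j>k}s_j^2\Big)^{1/2}\in(0,T_k^2],\qquad L:=\sqrt{2/\eta},\qquad h:=\lfloor(1+\eta/2)k\rfloor.$$

Call $\{j:s_j>L\gamma\}$ the *head* and its complement the *tail*. The head has at most $k+k/L^2$ elements, hence at most $h<m$. Subscripts $1$ and $2$ on matrices and vectors denote head and tail blocks, so $S_i=\Sigma_iG_i$. We have

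$$\|\Sigma_2^2\|\le L\gamma,\qquad\|\Sigma_2^2\|_F^2\le(L^2+1)k\gamma^2.$$

**Step 1: the good event.** We show that, with probability at least $1-Ce^{-ck}$, the following hold.

- **(E1)** The matrix with rows $g_1,\dots,g_h$ has all $h$ singular values in $[c\sqrt m,C\sqrt m]$. The same then holds for any subset of these rows, including $G_1$.
- **(E2)** $\|S_2^\top S_2-\operatorname{tr}(\Sigma_2^2)I\|\le Cm\gamma$ and $\|\Sigma_2^2G_2\|\le C\sqrt m\,\gamma$.
- **(E3)** $\|S_2^\top x_2\|\le C\sqrt m\,\|\Sigma_2x_2\|$.
- **(E4)** $c_1m\gamma\le\beta\le Cm\gamma$, for some $c_1=c_1(\eta)>0$.
- **(E5)** If $\tau>0$, then $\|P_x^\perp S\alpha\|\ge c\sqrt{m\gamma}\,\|\alpha\|$ for all $\alpha$.

Item (E1) is the singular value bound. Item (E2) is (11) with $D=\Sigma_2^2$ and $D=\Sigma_2^4$. Item (E3) follows from (10).

For the upper bound in (E4), the Eckart–Young theorem and (10) give

$$\beta^2\le\sum_{j>k}s_j^2\|g_j\|^2\le5mk\gamma^2.$$

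For the lower bound, let $b(M)$ be the sum of the $m-k$ smallest eigenvalues of an $m\times m$ matrix $M\succeq0$. This is the minimum of $\operatorname{tr}(PM)$ over orthogonal projectors $P$ of rank $m-k$. So $b$ is monotone, positively homogeneous and superadditive. We claim that $b(M_J)\ge cm(J-k)$ for all $J>k$.

- For $J\le h$, this follows from (E1).
- For $h<J<2m$, use $b(M_J)\ge b(M_h)$ and $h-k\ge\eta k/4$.
- For $J\ge2m$, Lemma 3 gives $b(M_J)\ge c(m-k)J$, and $m-k\ge\eta m/2$.

Summation by parts now yields

$$\beta^2=b\Big(\sum_js_j^2g_jg_j^\top\Big)\ge\sum_{J>k}(s_J^2-s_{J+1}^2)\,b(M_J)\ge cm\sum_{j>k}s_j^2=cmk\gamma^2.$$

For (E5), let $t:=\sum_{j\ge m}s_j$, and note that $s_m\le L\gamma$. There are two deterministic cases.

If $t\le c_1m\gamma/4$, choose a unit vector $\alpha$ orthogonal to $g_1,\dots,g_{m-1}$ and depending only on them. Use (10) with $u=c_1m/(6L)$ to get

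$$\lambda_{\min}(S^\top S)\le\sum_{j\ge m}s_j\langle g_j,\alpha\rangle^2\le c_1m\gamma\le\beta.$$

Then $\tau=0$, and (E5) is vacuous.

If $t>c_1m\gamma/4$, let $\eta':=\min\{1,c_1/(16L)\}$ and $\ell:=\lceil(1+\eta')m\rceil$. By interlacing, the $j$th eigenvalue of $\Sigma P_x^\perp\Sigma$ is at least $s_{j+1}$. Rotational invariance and Lemma 3 with parameter $\eta'$ give

$$\lambda_{\min}(S^\top P_x^\perp S)\ge c\sum_{j>\ell}s_j\ge c\big(t-(\eta'm+2)L\gamma\big)\ge cm\gamma.$$

This proves (E5). From now on we work on the good event.

**Step 2: the shifted tail.** Write $\Gamma=S_1^\top S_1+E$, where $E:=S_2^\top S_2-\tau I$. The matrix $S_1^\top S_1$ is positive semidefinite and singular. Hence $\lambda_{\min}(S^\top S)$ lies between the extreme eigenvalues of $S_2^\top S_2$. Also $|\tau-\lambda_{\min}(S^\top S)|\le\beta$. By (E2) and (E4),

$$\|E\|\le Cm\gamma.\tag{12}$$

**Step 3: the case $\tau=0$.** Here $QQ^\top=P_S$. By (12) and (E2), both $\|S_2\|^2$ and $\operatorname{tr}(\Sigma_2^2)$ are at most $Cm\gamma$.

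If $S^\top r=0$, then $G_1^\top\Sigma_1r_1=-S_2^\top r_2$, so (E1) gives $\|\Sigma_1r_1\|\le C\sqrt\gamma\|r\|$. Also $\|\Sigma_2r_2\|\le\sqrt{L\gamma}\|r\|$. Thus $\|AP_S^\perp\|\le C\sqrt\gamma$.

Next, $\gamma\le Cs_{k+1}$. This is clear if $k+1$ is in the head. Otherwise it follows from $k\gamma^2\le s_{k+1}\operatorname{tr}(\Sigma_2^2)\le Cs_{k+1}m\gamma$.

Therefore $Z:=\|AP_S^\perp\|\le C\sigma_{k+1}\le C\Phi_k$. Claims (6) and (7) follow from

$$\|A^\top\Delta\|\le\|P_SA^\top\Delta\|+Z\|\Delta\|,\qquad\|AP_S^\perp x\|\le Z\|P_S^\perp x\|\le Z^2\|z\|.$$

**Step 4: the case $\tau>0$.** Now $\Gamma\succeq\beta I\succeq c_1m\gamma I$. Since $S_1^\top S_1=\Gamma-E$, (12) gives

$$\|\Gamma^{-1}S_1^\top S_1\|\le C,\qquad\|\Gamma^{-1/2}S_1^\top\|^2=\|I-\Gamma^{-1/2}E\Gamma^{-1/2}\|\le C.\tag{13}$$

Define the norm $\|v\|_\gamma:=\gamma\|\Sigma_1^{-1}v_1\|+\|\Sigma_2v_2\|$. On the head $\gamma/\sigma_j\le\phi_j$, and on the tail $\sigma_j\le L\phi_j$. So $\|v\|_\gamma\le C\Phi_k\|v\|$ for all $v$.

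We claim that, for $v=x$ and for every $v$ supported on the head,

$$\|A(I-QQ^\top)v\|\le C\|v\|_\gamma.\tag{14}$$

All such $v$ satisfy the inequality in (E3). Let $\alpha:=\Gamma^{-1}S^\top v$. Since $G_1G_1^\dagger=I$,

$$S^\top v=S_1^\top S_1G_1^\dagger\Sigma_1^{-1}v_1+S_2^\top v_2.$$

By (13), (E1) and (E3), we get $\sqrt m\,\gamma\|\alpha\|\le C\|v\|_\gamma$.

The vector in (14) is $e=\Sigma v-\Sigma^2G\alpha$. By (E2), its tail satisfies

$$\|e_2\|\le\|\Sigma_2v_2\|+C\sqrt m\,\gamma\|\alpha\|\le C\|v\|_\gamma.$$

Its head satisfies

$$G_1^\top e_1=S_1^\top v_1-S_1^\top S_1\alpha=E\alpha-S_2^\top v_2.$$

So (E1), (E3) and (12) give $\|e_1\|\le C\|v\|_\gamma$. This proves (14).

To prove (6), take a unit vector $v$ supported on the head. By (13) and (14),

$$\langle A^\top\Delta,v\rangle=\langle Q^\top A^\top\Delta,Q^\top v\rangle+\langle\Delta,A(I-QQ^\top)v\rangle\le C\|Q^\top A^\top\Delta\|+C\Phi_k\|\Delta\|.$$

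The tail of $A^\top\Delta$ has norm at most $L\Phi_k\|\Delta\|$, and (6) follows.

To prove (7), we bound $\|x\|_\gamma$ in three ways. We already know that $\|x\|_\gamma\le C\Phi_k\|x\|$. Since $x=\Sigma z$, we also have $\|x\|_\gamma\le(1+L)\gamma\|z\|$.

Finally, write $x=S\alpha'+r$ with $r=P_S^\perp x$. Then $P_x^\perp S\alpha'=-P_x^\perp r$, so (E5) gives $\sqrt{m\gamma}\|\alpha'\|\le C\|r\|$. By (E1) and (E2),

$$\|x\|_\gamma\le\|r\|_\gamma+\gamma\|G_1\alpha'\|+\|\Sigma_2^2G_2\alpha'\|\le C\Phi_k\|r\|+C\sqrt m\,\gamma\|\alpha'\|\le CT_k\|r\|.\qquad∎$$

## Appendix B. Proofs of the lower bounds

Replacing $A$ by $\sqrt\theta A$ and $f$ by $f(\cdot/\sqrt\theta)/\lambda$ changes neither $x^*$, nor $\widehat x^{(1)}$, nor the information available to an algorithm. We therefore assume $\lambda=\mu=1$. We also assume $\rho>k$, since otherwise both lower bounds are zero.

### A. Technical preliminaries

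**Lemma 4** (Distance to a Gaussian range). *Let $D=\operatorname{diag}(d_i)\succ0$, and let $\mathcal I$ be a set of two indices. Let $d_1'\ge d_2'\ge\cdots$ be the entries of $D$ outside $\mathcal I$. For an integer $\ell\ge(1+\eta)m$, put $\bar d:=(d_\ell'^2+\ell^{-1}\sum_{i>\ell}d_i'^2)^{1/2}$. With probability at least $0.98$, every $w$ supported on $\mathcal I$ satisfies*

$$\|P_{DG}^\perp w\|\ge c\max_{i\in\mathcal I}|w_i|\min\{1,\bar d/d_i\}.$$

*Proof.* Assume $\bar d>0$. By Markov's inequality, $\|g_i\|^2\le200m$ for both $i\in\mathcal I$ with probability at least $0.99$. For any $\alpha$, let $e:=\|w-DG\alpha\|$. Lemma 3, applied to the rows outside $\mathcal I$, gives $e\ge c\sqrt m\,\bar d\,\|\alpha\|$. Hence, for $i\in\mathcal I$,

$$|w_i|\le e+d_i\|g_i\|\|\alpha\|\le Ce(1+d_i/\bar d).\qquad∎$$

### B. Proof of Proposition 1

Let $b:=\min\{1,R_k\}$, and take

$$A:=\operatorname{diag}(1,b,\sigma_3,\dots,\sigma_\rho),\qquad f(w):=\tfrac14(w_1+w_2-b)^2-w_2/b.$$

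Then $A\in\mathcal A_\le$ because $\sigma_2\ge1$, and $f$ is convex and $1$-smooth. Let $\mathbf e_i$ denote the coordinate vectors and $g:=(\mathbf e_1+b\mathbf e_2)/\sqrt2$. We have $f(Ax)=\frac12\langle g,x-\mathbf e_2\rangle^2-x_2$, so $x^*=\mathbf e_2$.

Put $u:=\widehat x^{(0)}-x^*$. Then

$$\widehat x^{(1)}-x^*=-\langle g,u\rangle g,\qquad P_Su=-\langle g,u\rangle P_Sg,\qquad P_S^\perp u=-P_S^\perp\mathbf e_2.$$

Solving for $\langle g,u\rangle$ gives

$$\|\widehat x^{(1)}-x^*\|=\frac{\|g\|\,|\langle g,P_S^\perp\mathbf e_2\rangle|}{1+\|P_Sg\|^2}\ge\frac14\big|(P_S^\perp)_{12}+b\,(P_S^\perp)_{22}\big|.$$

Apply Lemma 4 with $D=A$, $\mathcal I=\{1,2\}$ and $\ell=k-1$. Since $\bar d\ge cR_k\ge cb$, we get $(P_S^\perp)_{22}\ge c$ with probability at least $0.98$.

Negating the first row of $G$ negates $(P_S^\perp)_{12}$ and preserves $(P_S^\perp)_{22}$. So with probability at least $0.49$ we have both $(P_S^\perp)_{22}\ge c$ and $(P_S^\perp)_{12}\ge0$. The error is then at least $cb$. ∎

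### C. Proof of Theorem 3

The loss will be a quadratic plus many small bumps with signs. The bump that contains $Ax^*$ determines the sign of one coordinate of $x^*$. We show that the observations locate $Ax^*$ too coarsely to reveal this sign. Throughout, $N:=n-2\to\infty$ with all other parameters fixed.

**Step 1: the matrices.** Let $\Sigma$ be diagonal and indexed by $\{1,3,4,\dots,\rho\}$, with $\Sigma_{jj}=0.6\sigma_j$ and $\Sigma_{ii}=0.9\sigma_i$ for $i\ne j$. Put

$$u_0:=\mathbf e_1+\mathbf e_j,\qquad v:=(I+\Sigma^2/2)u_0,\qquad B:=\|\Sigma u_0\|.$$

Choose $\nu>0$ with $\nu^2vv^\top\preceq\Sigma^2/10$. For $U\in\mathbb R^{N\times(\rho-1)}$ and $(\xi,u)\in\mathbb R\times\mathbb R^{\rho-1}$, define

$$A_U(\xi,u):=(\sigma_2\xi,\ \nu\langle v,u\rangle,\ U\Sigma u)\in\mathbb R^n,\qquad w_U:=U\Sigma u_0.$$

If $\|U^\top U-I\|\le0.1$, then $0.9\Sigma^2\preceq\nu^2vv^\top+\Sigma U^\top U\Sigma\preceq1.2\Sigma^2$, and so $A_U\in\mathcal A_\asymp$. We give $U$ independent $\mathcal N(0,1/N)$ entries.

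**Step 2: what an algorithm learns.** Fix any loss and the algorithm's random seed, so that $\widetilde S$ is deterministic. Let $O\in\mathbb R^{N\times m}$ have orthonormal columns, with range containing the columns of the last $N$ rows of $\widetilde S$. Then $G:=\sqrt NU^\top O$ is standard Gaussian. We have

$$A_U^\top(p_1,p_2,y)=(\sigma_2p_1,\ \nu p_2v+\Sigma U^\top y).$$

Hence all observations are determined by the following transcript $\mathcal T$:

- the matrix $G$;
- the restriction of $U$ to $\mathcal V:=\operatorname{range}(\Sigma^2G)+\mathbb R\Sigma v$;
- the products $U^\top y_1,\dots,U^\top y_q$, for adaptively chosen $y_i\in\mathbb R^N$.

These are linear measurements of $U$, each chosen from the earlier outcomes. By induction on the measurements, the component of $U$ orthogonal to all of them remains an isotropic centered Gaussian on that orthogonal complement. Let $\mathcal L:=\operatorname{range}[O,y_1,\dots,y_q]$. Given $\mathcal T$, the matrix $U$ is then distributed as $\mathbb E[U\mid\mathcal T]+P_{\mathcal L}^\perp U'P_{\mathcal V}^\perp$, where $U'$ is an independent copy of $U$. Consequently, given $\mathcal T$,

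$$w_U\overset{d}=a+\zeta P_{\mathcal L}^\perp g,\qquad a:=\mathbb E[w_U\mid\mathcal T],\quad\zeta:=\|P_{\mathcal V}^\perp\Sigma u_0\|\le B,\quad g\sim\mathcal N(0,I_N/N).\tag{15}$$

To bound $\zeta$ from below, apply Lemma 4 with $D=\Sigma^2$, $\mathcal I=\{1,j\}$ and $\ell=k-2$. Here $d_i'\ge0.81\sigma_{i+3}^2$, so $\bar d\ge cT_k^2$. With probability at least $0.98$,

$$\zeta=\min_t\|P_{\Sigma^2G}^\perp\Sigma(u_0-tv)\|\ge c\min_tH(t),\qquad H(t):=\max_{i\in\{1,j\}}\phi_i|1-tv_i|.$$

We have $v_1-v_j\ge\kappa/5$, $v_i\le1+\sigma_i^2$ and $\sigma_j^2\phi_j\le\kappa\phi_1$. Therefore

$$\frac\kappa5\le v_1(1-tv_j)-v_j(1-tv_1)\le H(t)\Big(\frac{1+2\kappa}{\phi_j}+\frac1{\phi_1}\Big).$$

This gives $H(t)\ge\frac1{20}\min\{\phi_j,\kappa\phi_j,\kappa\phi_1\}$. Hence $\zeta\ge\delta$, where

$$\delta:=c\min\{1,\phi_j,\kappa\phi_j,\kappa\phi_1\}\le\min\{1,B\}.$$

Jensen's inequality also gives $\mathbb E(\|a\|-B)_+\le\mathbb E(\|w_U\|-B)_+\to0$. So for large $N$, uniformly over the loss, the algorithm and its seed,

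$$\mathbb P(\zeta\ge\delta,\ \|a\|\le2B)\ge0.97.\tag{16}$$

**Step 3: the centers of the bumps.** Put $r:=\delta/28$ and $u_U:=(I+\Sigma U^\top U\Sigma/2)^{-1}v$. Call $U$ *regular* if

$$\|U^\top U-I\|\le0.1,\qquad\|u_U\|\le2,\qquad\|U\Sigma u_U-w_U\|\le r/2.$$

Since $U^\top U\to I$ in probability, $U$ is regular with probability $1-o(1)$.

Let $\pi_N:=(r/5B)^N$ and $M:=\lceil7^{-N}/\pi_N\rceil$, so that $7^{-N}\le M\pi_N\le2\cdot7^{-N}$. Draw centers $b_1,\dots,b_{2M}$ independently and uniformly from the ball of radius $5B$ in $\mathbb R^N$. Give the first $M$ the sign $\iota_i=+1$ and the others $\iota_i=-1$. Define

$$W_\pm(w):=\frac1{M\pi_N}\,\#\{i:\iota_i=\pm1,\ \|w-b_i\|\le r\}.$$

A center is *isolated* if no other center is within distance $6r$ of it. Define $W_\pm^\circ$ like $W_\pm$, but counting only isolated centers. For each $w$, volume comparison gives

$$\mathbb E\,W_\pm(w)\le1,\qquad\mathbb E\,(W_\pm-W_\pm^\circ)(w)\le2M6^N\pi_N\le4(6/7)^N.\tag{17}$$

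We claim that, with probability $1-o(1)$ over the centers,

$$\mathbb E_g\,W_\pm(a+\zeta Pg)\ge0.9\tag{18}$$

simultaneously for both signs, all $\|a\|\le2B$, all $\zeta\in[\delta,B]$, and all orthogonal projectors $P$ of rank at least $N-m-q$.

Give pairs $(a,\zeta P)$ the norm $\|a\|+2\|\zeta P\|$. The admissible pairs lie in a ball of radius $4B$ in dimension $N+N^2$. They therefore contain an $r/N^2$-net of size $e^{O(N^2\log N)}$. For a pair in the net, set

$$X_i:=\mathbb P_g\big(\|g\|\le2,\ \|a+\zeta Pg-b_i\|\le(1-N^{-2})r\big).$$

These variables are independent. When $\|g\|\le2$, we have $\|a+\zeta Pg\|\le4B$, so $\mathbb EX_i=(1-o(1))\pi_N$, uniformly over the net.

Let $N'$ be the rank of $P$. On the range of $P$, the density of $\zeta Pg$ is at most $(N/(2\pi\delta^2))^{N'/2}$, and a ball of radius $r$ has volume at most $(2\pi er^2/N')^{N'/2}$. Since $\sqrt e<2$, for large $N$ we get

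$$X_i\le\Big(\frac{eNr^2}{N'\delta^2}\Big)^{N'/2}\le14^{-N}.$$

By the multiplicative Chernoff bound, the sum of the $M$ variables $X_i$ of a given sign is below $0.9M\pi_N$ with probability at most

$$\exp(-cM\pi_N14^N)\le\exp(-c2^N).$$

A union bound over the net succeeds. For an arbitrary admissible pair, passing to the nearest net point moves $a+\zeta Pg$ by at most $r/N^2$ when $\|g\|\le2$. This proves (18).

By (17) and Markov's inequality, the first inequality in (19) below holds with probability at least $1/3$ over the centers, and the second with probability $1-o(1)$. For large $N$ we can therefore fix centers that satisfy (18) and

$$\mathbb E_U\sum_\pm W_\pm(w_U)\le3,\qquad\mathbb E_U\sum_\pm\big(W_\pm(w_U)-W_\pm^\circ(w_U)\mathbf 1_{U\text{ regular}}\big)\le0.05.\tag{19}$$

This choice does not depend on the algorithm.

**Step 4: the loss.** Fix a smooth function $\chi$ equal to $1$ on $[0,4]$ and to $0$ on $[9,\infty)$. Let $\psi(t,w):=t\,\chi(t^2+\|w\|^2)$ on $\mathbb R\times\mathbb R^N$. The operator norm of its Hessian is bounded independently of $N$. Choose a universal $c_0\in(0,1]$ with $c_0\|\nabla^2\psi\|\le1/2$.

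With $\omega:=\min\{1,\sigma_2\}$ and $t:=\omega p_1/\sigma_2$, define

$$f(p_1,p_2,w):=-\frac{p_2}\nu+\frac14(t^2+\|w\|^2)-c_0r^2\sum_{b_i\text{ isolated}}\iota_i\,\psi\Big(\frac tr,\frac{w-b_i}r\Big).$$

The bumps have disjoint supports, so the Hessian in $(t,w)$ lies between $0$ and $I$. Since $\omega/\sigma_2\le1$, the function $f$ is convex and $1$-smooth.

Suppose that $U$ is regular and $\|w_U-b_i\|\le r$ for an isolated center $b_i$. On the region $\|(\omega\xi,U\Sigma u-b_i)\|<2r$, the objective (1) for $A_U$ equals

$$-\langle v,u\rangle+\tfrac14(\omega^2\xi^2+\|U\Sigma u\|^2)-\iota_ic_0r\omega\xi+\tfrac12(\xi^2+\|u\|^2).$$

This quadratic is stationary at

$$\xi^*=\frac{\iota_ic_0r\omega}{1+\omega^2/2},\qquad u=u_U.$$

That point lies in the region, because $r^2+(3r/2)^2<4r^2$. By convexity it is $x^*$.

Thus $\|x^*\|\le3$, and the first coordinate of $x^*$ has sign $\iota_i$ and size at least $2c_0r\omega/3$. Say that an output with first coordinate $\widehat\xi$ *fails* if $\iota_i\widehat\xi\le0$. A failing output has relative error at least $2c_0r\omega/9$, which is the bound in (8).

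**Step 5: conclusion.** For a fixed seed, $\widehat\xi$ is a function of $\mathcal T$. Conditioning on $\mathcal T$ and using (15), (16) and (18), we get

$$\mathbb E_U\big[W_+(w_U)\mathbf 1_{\widehat\xi\le0}+W_-(w_U)\mathbf 1_{\widehat\xi>0}\big]\ge0.9\cdot0.97>0.87.$$

Average over the seed and apply the second inequality in (19). This gives

$$\mathbb E_U\big[(W_+^\circ+W_-^\circ)(w_U)\,\mathbf 1_{U\text{ regular}}\cdot\mathbb P(\text{failure}\mid U)\big]\ge0.82.$$

By the first inequality in (19), the weight multiplying $\mathbb P(\text{failure}\mid U)$ has expectation at most $3$. So some regular $U$ of positive weight has failure probability at least $0.82/3>1/4$. The matrix $A_U$ has the required property. ∎
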